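\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{defn}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Asf}{\mathsf{A}}
\newcommand{\Tsf}{\mathsf{T}}

\begin{document}

\title{A Short Proof of the Order Optimality of\\ Coded Caching in Wireless D2D Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a one-hop Device-to-Device (D2D) network in which $n$ users, each
with room for $M$ files out of a library of $m$, serve one another without a
base station. Ji, Caire and Molisch showed that the rate $m/M-1$ is achievable
when $Mn/m$ is a positive integer, and that their scheme is optimal within an
explicit factor in each of six asymptotic regimes. We obtain all these factors
from a single non-asymptotic inequality: every achievable rate $R$ satisfies
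$m \le M+R+2MR$. The proof uses one demand vector, in which each user in turn
asks for the file that is least known so far, and two applications of the chain
rule. It needs no averaging over demands, no Han's inequality and no
optimization over a family of bounds, and it is the same for all values of the
parameters.
\end{abstract}

\section{Introduction}

On-demand video makes many users ask for the same few files at different times.
Storage on the user devices can turn this redundancy into throughput. Maddah-Ali
and Niesen \cite{MN} showed that, with suitably designed caches, one coded
transmission from a server can serve many different requests. Ji, Caire and
Molisch \cite{JCM} showed that the server can be dispensed with. Their main
result is that a D2D network achieves the rate $m/M-1$ (interpolated when
$t=Mn/m$ is not an integer), and that no scheme can improve on it by more than an
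explicit factor \cite[Theorems 1 and 3]{JCM}. This factor is $4$ when $t$ is
large and $\frac12\le M=o(m)$.

The scheme takes a paragraph to describe, and the work lies in its order
optimality. In \cite{JCM} this is addressed by deriving cut-set bounds on a
compound network and choosing a cut for each regime of the parameters. Sengupta
and Tandon \cite{ST} obtained a uniform factor $8$ through Han's inequality.
Ghasemi and Ramamoorthy \cite{GR} obtained the factor $4$ through a combinatorial
study of labeled directed trees. Yapar, Wan, Schaefer and Caire \cite{YWSC}
obtained the factor $4$, for a refined scheme, by comparison with the network
that has a server.

Any converse for the latter network applies also to D2D. Wang, Lim and Gastpar
\cite{WLG} reached the factor $4.7$ there by using random demands. Wang, Saeedi
Bidokhti and Wigger \cite{WBW} reached $2.315$ by averaging a chain-rule
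inequality over all demands, applying Han's inequality, and maximizing the
resulting ratio numerically. Yu, Maddah-Ali and Avestimehr \cite{YMA} reached
$2.00884$ by averaging also over the orderings of the users, and then checking
the corner points of the envelope of a family of linear bounds. In each of these
works a family of bounds is derived first, and a separate analysis compares it
with the achievable rate. This raises the question of whether one can prove
directly a single bound that already has the shape of $(m-M)/M$.

\subsection{Overview of the Main Results}

We show that the optimal rate satisfies
\begin{equation}\label{eq:intro}
R^*(M)\ \ge\ \frac{m-M}{2M+1}
\end{equation}
for all $n$, $m$ and $M$ with $t\ge1$. Order optimality then follows by one
division. At integer $t$ the gap is at most $2+1/M$, which is at most $4$ for
$M\ge\frac12$ and at most $2/M$ for $M\le\frac12$. These are the constants and
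the threshold of \cite{JCM}.

The simplification comes from choosing the demand after looking at the caches.
User $k$ asks for the file with the largest entropy $g_k$ given the first $k$
caches and the earlier requests. Serving this demand costs at least
$G=\sum_k g_k$. On the other hand, the greedy choice forces the first $k$ caches
to hold at least $(1-g_k)(m-G)$ files' worth of information. Hence $g_k$ cannot
decay quickly, and $G$ is large.

Section~\ref{sec:model} defines the model. Section~\ref{sec:results} states and
discusses the results, and Section~\ref{sec:concl} concludes. The proofs are in
the Appendices, with the entire converse in Appendix~\ref{app:converse}.

\subsection{Remarks}

Several ingredients are borrowed. The scheme is that of \cite{JCM}, which builds
on \cite{MN}. We include it for completeness, with subpackets labeled by their
sender as in \cite{YWSC}. The inequality $R\ge G$ for a given demand is
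\cite[Lemma 1]{WBW} (see also \cite{YMA}), and we reprove it in
\eqref{eq:cost}. The arithmetic identity in \eqref{eq:sum} is used for large
libraries in \cite[Section IV-B]{YMA}. Treating the segments of a file as
separate files goes back to \cite{MNdec}. A greedy rule has also been used in
\cite{Yang} for a different purpose, namely to evaluate an index coding bound
quickly for a given placement.

What is new, as far as we know, is the greedy demand for arbitrary coded caches,
the product inequality \eqref{eq:key} that it satisfies, and the closed form
\eqref{eq:intro}. They replace both the averaging and the gap analysis of the
earlier proofs. We do not claim a numerical improvement over \cite{YMA}. From
information theory we use only the basic properties of entropy and Fano's
inequality. The decentralized scheme of \cite{JCM} is not considered here.

\section{Network Model and Problem Definition}\label{sec:model}

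The model is that of \cite{JCM}. The users $\Uc=\{1,\ldots,n\}$ lie on a grid in
the unit square. A transmission from $v$ reaches $u$ if and only if $v$ is at
distance less than $r$ from $u$ and every other active transmitter is at distance
at least $(1+\Delta)r$ from $u$. It carries $C_r$ bits per channel use. Except in
Section~\ref{sec:reuse} we take $r\ge\sqrt2$, so that all users hear one another.

The library has $m$ files of $L$ packets each. The packets are independent and
uniformly distributed strings of $F$ bits. A \emph{demand} assigns to each user
an arbitrary segment of $L'$ consecutive packets of an arbitrary file. As in the
converse of \cite{JCM}, $\lambda=L/L'$ is an integer.\footnote{If $L'$ does not
divide $L$, Appendix~\ref{app:converse} applies unchanged with
$N=m\lfloor L/L'\rfloor$ and $B=ML/L'$. The resulting bound $(N-B)/(2B+1)$ has
the same limit as \eqref{eq:converse} when $L\to\infty$.} Whole-file requests
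correspond to $\lambda=1$ and asynchronous streaming to $\lambda\to\infty$. Our
theorems hold for every $\lambda\ge1$.

\begin{defn}
{\bf (Caching Phase)} Before the demand is known, each user $u$ stores a string
$Z_u$ of at most $MFL$ bits, which is an arbitrary function of the library.
\hfill$\lozenge$
\end{defn}

\begin{defn}
{\bf (Coded Delivery Phase)} Each user $u$ broadcasts $R_uFL'$ bits computed from
$Z_u$ and the demand. Each user then estimates its segment from its cache, the
demand and the messages it has received. The rate is $R=\sum_u R_u$.
\hfill$\lozenge$
\end{defn}

Let $P_e$ be the largest probability of a wrong estimate, over all users and
demands. A rate $R$ is \emph{achievable} if, for every $\varepsilon>0$, there is
a sequence of schemes with $F\to\infty$ whose rates have upper limit at most $R$
and for which $\limsup P_e\le\varepsilon$. The infimum of the achievable rates is
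$R^*(M)$. If every demand is served within $t_s$ channel uses, under a schedule
that does not depend on the contents of the files, the throughput is $FL'/t_s$.
The supremum of the throughputs achievable in the same sense is $T^*(M)$.

We assume throughout that $t=Mn/m\ge1$, since otherwise the caches together
cannot hold the library. We also assume that $M<m$, since otherwise nothing needs
to be sent.

\section{Achievability, Converse Bound and Multiplicative Gap}\label{sec:results}

\subsection{Transmission range $r\ge\sqrt2$}

We begin with the achievable rate of \cite[Theorem 1]{JCM}.

\begin{theorem}\label{th:ach}
Write $t=\tau+\theta$ with $\tau=\lfloor t\rfloor$. The rate
\begin{equation}\label{eq:ach}
R(M)=(1-\theta)\,\frac{n-\tau}{\tau}+\theta\,\frac{n-\tau-1}{\tau+1}
\end{equation}
is achievable. It equals $\frac mM\left(1-\frac Mm\right)$ at integer $t$, and it
is the lower convex envelope of these values elsewhere. \hfill$\square$
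\end{theorem}

Theorem~\ref{th:ach} is proved in Appendix~\ref{app:ach}. Our converse is the
following.

\begin{theorem}\label{th:converse}
For all $n$, $m$, $M$ and $\lambda$ as in Section~\ref{sec:model},
\begin{equation}\label{eq:converse}
R^*(M)\ \ge\ \frac{m-M}{2M+1/\lambda}.
\end{equation}
\hfill$\square$
\end{theorem}

Theorem~\ref{th:converse} is proved in Appendix~\ref{app:converse}. Order
optimality follows at once.

\begin{theorem}\label{th:gap}
For all $n$, $m$, $M$ and $\lambda$ as in Section~\ref{sec:model},
\begin{equation}\label{eq:gap}
\frac{R(M)}{R^*(M)}
\ \le\ \frac{t}{\lfloor t\rfloor}\left(2+\frac1{\lambda M}\right)
\ \le\ \frac{t}{\lfloor t\rfloor}\max\left\{4,\frac2M\right\}.
\end{equation}
\hfill$\square$
\end{theorem}

\begin{IEEEproof}
Replacing the denominator $\tau+1$ by $\tau$ in \eqref{eq:ach} gives
$R(M)\le\frac{n-t}{\tau}=\frac t\tau\cdot\frac{m-M}{M}$. Divide by
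\eqref{eq:converse}.
\end{IEEEproof}

The original statements, \cite[Theorem 3 and Corollary 3]{JCM}, are special
cases. As in their derivation in \cite{JCM}, the asymptotic bounds are understood
up to a factor $1+o(1)$.

\begin{corollary}\label{cor:table}
As $n,m\to\infty$ with $t\ge1$,
\begin{equation}\label{eq:table}
\frac{R(M)}{R^*(M)}\le
\begin{cases}
4, & t=\omega(1),\ \frac12\le M=o(m),\\
\frac{4t}{\lfloor t\rfloor}, & n=O(m),\ t=\Theta(1),\ \frac12\le M=o(m),\\
6, & M=\Theta(m),\\
\frac2M, & n=\omega(m),\ M<\frac12,\\
\frac{t}{\lfloor t\rfloor}\frac2M, & n=O(m),\ n>m,\ M<\frac12,\\
2, & n\le m,\ M<\frac12.
\end{cases}
\end{equation}
If $L=L'$, the rate $\min\{R(M),m\}$ is achievable, and for this rate the bound
$2$ holds for all $M<\frac12$. \hfill$\square$
\end{corollary}

Appendix~\ref{app:table} reads these values off \eqref{eq:converse} and
\eqref{eq:gap}.

\subsection{Transmission range $r<\sqrt2$}\label{sec:reuse}

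The proof of Theorem~\ref{th:converse} does not depend on who produces the
transmitted bits. It therefore applies to the users of any neighborhood that can
hold the library, which is the setting of \cite[Theorem 5]{JCM}.

\begin{corollary}\label{cor:reuse}
If some disk of radius $r$ contains at least $m/M$ users, then
\[
T^*(M)\ \le\ C_r\left(1+\frac4\Delta\right)^2\frac{2M+1/\lambda}{m-M}.
\]
\hfill$\square$
\end{corollary}

The proof, in Appendix~\ref{app:reuse}, uses the same kind of disk packing as
\cite{JCM}. Without spatial reuse, Theorem~\ref{th:ach} gives the throughput
$C_{\sqrt2}/R(M)$. Reuse thus gains at most the factor in \eqref{eq:gap} times
$(1+4/\Delta)^2C_r/C_{\sqrt2}$. This recovers the conclusion of \cite{JCM} that
combining spatial reuse with coded multicasting leaves the scaling law unchanged.

\subsection{An Example}

Let $n=m=7$, $M=1$ and $L=L'$, and let the caches be arbitrary. User 1 asks for
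the file with the largest entropy given $Z_1$, and $g_1$ denotes this entropy,
measured in files. User 2 asks for the file with the largest entropy $g_2$ given
$Z_1$, $Z_2$ and the first file, and so on. The delivery costs at least
$G=g_1+\cdots+g_7$, and inequality \eqref{eq:key} below reads
$(1-g_k)(7-G)\le k$. If $G$ were less than $2$, we would have $g_k>1-k/5$, and
hence
\[
G>\tfrac45+\tfrac35+\tfrac25+\tfrac15=2,
\]
a contradiction. So $R^*(1)\ge2$. The cut-set bound \eqref{eq:cutset} below gives
$3/2$.

\subsection{Discussions}

Theorem~\ref{th:gap} says more than Corollary~\ref{cor:table}. It holds for
finite networks, and for asynchronous streaming ($\lambda\to\infty$) it gives the
gap $2t/\lfloor t\rfloor$ for every cache size. The growth of the entries $2/M$
in \eqref{eq:table} for small $M$ therefore disappears in that model. The limit
$2$ agrees with the large-library bound of \cite{YMA}.

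We have not used the cut-set bound \cite[Theorem 2]{JCM}, which for $n>1$ is
\begin{equation}\label{eq:cutset}
R^*(M)\ge\max\left\{\max_{1\le l\le\min\{m,n\}}
\left(l-\frac{lM}{\lfloor m/l\rfloor}\right),\
\frac n{n-1}\left(1-\frac Mm\right)\right\}.
\end{equation}
It too follows by choosing the demand after the caches. Take
$\lambda\lfloor m/l\rfloor$ disjoint blocks of $l$ disjoint segments each. The
blocks are independent, so the first $l$ caches hold at most
$lM/\lfloor m/l\rfloor$ segments' worth of information about one of them. If
these users request that block, Fano's inequality gives the first term. If
instead every user $u$ requests the segment it knows least, it must receive at
least $1-M/m$ from the others. Summing $R-R_u\ge1-M/m$ over $u$ gives the second
term.

However, \eqref{eq:cutset} cannot give the constant $4$ for every $M\ge\frac12$.
Let $M=2/3$ and $b=\lfloor m/l\rfloor$. Then
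$l(1-M/b)\le m\left(\frac1b-\frac2{3b^2}\right)\le\frac m3$, because
$(b-1)(b-2)\ge0$. Since $R(M)\ge\frac32m-1$, the ratio of $R(M)$ to the cut-set
bound is at least $\frac92-o(1)$. The calculation in the May 2014 version of
\cite{JCM} in effect replaces $\lfloor2M\rfloor$ by $2M$, which is harmless when
$M\to\infty$. Theorem~\ref{th:gap} confirms the stated constant for bounded $M$
as well.

\section{Conclusions}\label{sec:concl}

The order optimality of D2D coded caching follows from one greedily chosen demand
vector. The resulting bound differs from $(m-M)/M$ only in its denominator, so
all regimes are handled together. The argument allows arbitrary coded caches and
vanishing error probability, and it covers both whole-file and streaming
requests.

\appendices

\section{Proof of Theorem~\ref{th:ach}}\label{app:ach}

Let $t$ be an integer. Split each packet into equal subpackets labeled
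$(v,\Tsf)$, where $v\in\Uc$ and $\Tsf$ is a set of $t-1$ other users. Subpacket
$(v,\Tsf)$ is cached by $v$ and by the users in $\Tsf$. By symmetry, each user
stores the fraction $t/n=M/m$ of every packet.

Let $D_u(v,\Tsf)$ be the part of the segment requested by $u$ that has label
$(v,\Tsf)$. For each set $\Asf$ of $t$ other users, user $v$ sends
\[
\bigoplus_{u\in\Asf}D_u(v,\Asf\setminus\{u\}).
\]
The sender has cached all the terms. Each $u\in\Asf$ has cached all but its own,
which it therefore decodes. Every part $D_u(v,\Tsf)$ that $u$ lacks occurs in
exactly one sum, the one sent by $v$ for $\Asf=\Tsf\cup\{u\}$. The missing parts
total $n(1-t/n)=n-t$ segments and each sum delivers $t$ of these parts, so the
rate is $(n-t)/t=m/M-1$.

For non-integer $t$, apply the schemes for $\tau$ and $\tau+1$ to the fractions
$1-\theta$ and $\theta$ of each packet. Take $F$ and the size of the second
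portion to be multiples of both numbers of subpackets, rounding the second
portion down. The cache constraint holds, and the rate tends to \eqref{eq:ach} as
$F\to\infty$. Since $n/t-1$ is convex in $t$, this interpolation is the lower
convex envelope.

\section{Proof of Theorem~\ref{th:converse}}\label{app:converse}

Fix a scheme and measure entropy in units of $FL'$ bits. The library consists of
$N=\lambda m$ disjoint segments $W_1,\ldots,W_N$, which are independent and have
entropy $1$. Each cache has entropy at most $B=\lambda M$, and $t\ge1$ means that
$N/B\le n$. We write $Z^k=(Z_1,\ldots,Z_k)$ and $W^k=(W_1,\ldots,W_k)$.

Let $q=\min\{n,N\}$. Renumber the segments greedily so that, for $k=1,\ldots,q$
in turn,
\begin{equation}\label{eq:greedy}
g_k\triangleq H(W_k\mid Z^k,W^{k-1})=\max_{j\ge k}H(W_j\mid Z^k,W^{k-1}).
\end{equation}
Put $g_k=0$ for $k>q$, and let $G=\sum_k g_k$. Note that $0\le g_k\le1$.

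\emph{The delivery.} Let each user $k\le q$ request $W_k$, let any other users
request $W_1$, and let $X$ collect all the transmitted messages. By Fano's
inequality, $H(W_k\mid X,Z_k)\le\delta\triangleq P_e+1/(FL')$ for $k\le q$. The
chain rule gives
\begin{equation}\label{eq:cost}
R\ \ge\ I(X;Z_1,W_1,\ldots,Z_q,W_q)
\ \ge\ \sum_{k=1}^q I(X;W_k\mid Z^k,W^{k-1})\ \ge\ G-q\delta .
\end{equation}

\emph{The caches.} For $k\le n$ and $j\le N$ we have
$H(W_j\mid Z^k,W^{j-1})\le g_{\min\{j,k\}}$. Indeed, with $i=\min\{j,k\}\le q$,
reduce the conditioning to $(Z^i,W^{i-1})$ and apply \eqref{eq:greedy}. A product
of two numbers in $[0,1]$ is at most either of them, so the chain rule gives, for
$k\le n$,
\begin{equation}\label{eq:key}
kB\ \ge\ I(W^N;Z^k)
\ \ge\ \sum_{j=1}^N\left(1-g_{\min\{j,k\}}\right)
\ \ge\ \sum_{j=1}^N(1-g_j)(1-g_k)
\ =\ (N-G)(1-g_k).
\end{equation}

\emph{The sum.} Let $x=(N-G)/B$. We claim that $x\le2G+1$, and we may assume that
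$x\ge1$. Let $s=\lfloor x\rfloor$, so that $s\le N/B\le n$. By \eqref{eq:key},
$g_k\ge1-k/x$ for $k\le s$. Therefore
\begin{equation}\label{eq:sum}
G\ \ge\ s-\frac{s(s+1)}{2x}
\ =\ \frac{x-1}2+\frac{(x-s)(s+1-x)}{2x}\ \ge\ \frac{x-1}2,
\end{equation}
as claimed. Thus $N-G\le B(2G+1)$, and \eqref{eq:cost} yields
\[
R+q\delta\ \ge\ G\ \ge\ \frac{N-B}{2B+1}\ =\ \frac{m-M}{2M+1/\lambda}.
\]
Letting $F\to\infty$ and then $\varepsilon\to0$ proves the theorem.

\section{Proof of Corollary~\ref{cor:table}}\label{app:table}

Lines 1, 2 and 5 of \eqref{eq:table} are the last bound in \eqref{eq:gap}, with
$t/\lfloor t\rfloor\to1$ in line 1. In line 3 we eventually have $M\ge1$, so the
first bound in \eqref{eq:gap} is at most $2\cdot3$. Line 6 is vacuous, since its
conditions force $t<\frac12$.

For line 4, write $t/\lfloor t\rfloor=1+\eta$, where $\eta\le\min\{1,2/t\}$. Since
$(1-\eta)(1-2M)\ge0$, the first bound in \eqref{eq:gap} is at most
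\[
\frac{(1+\eta)(1+2M)}M\ \le\ \frac{2+4\eta M}M\ \le\ \frac2M\left(1+\frac{4m}n\right),
\]
and $m/n\to0$.

Finally, let $L=L'$. In Appendix~\ref{app:ach} every bit is cached by some user,
so the whole library can be broadcast at rate $m$. For $M<\frac12$,
\eqref{eq:converse} gives $m/R^*(M)\le2m/(m-\frac12)$, which tends to $2$.

\section{Proof of Corollary~\ref{cor:reuse}}\label{app:reuse}

Consider the transmitters that reach some user of the disk in a given channel
use. They lie within distance $2r$ of its center. By the protocol model and the
triangle inequality, any two of them are more than $\Delta r$ apart. The disks of
radius $\Delta r/2$ around them are thus disjoint and lie in a disk of radius
$(2+\Delta/2)r$, so there are at most $(1+4/\Delta)^2$ of them.

Hence the users of the disk decode from their caches and from a string $X$ of at
most $(1+4/\Delta)^2C_rt_s$ bits. There are at least $m/M$ of these users, so
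Appendix~\ref{app:converse} applies to them with this $X$. (If the schedule is
random, condition on it throughout.) In the limit we obtain
$(1+4/\Delta)^2C_r\,t_s/(FL')\ge(m-M)/(2M+1/\lambda)$, which is the claim.

\end{document}
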